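\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{natbib}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rej}{\varnothing}
\newcommand{\tp}{\bar\theta}
\newcommand{\lV}{\underline{V}}

\title{Purchase history without the ratchet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A firm sells to one consumer for $T$ periods. It observes her purchase history and can commit only to the current period's mechanism. Her tastes follow a Markov chain. I show that the ratchet effect can be confined to a final stretch whose length does not depend on $T$. Before that stretch, the firm can follow in equilibrium any long-term contract that prices every product at or above cost. This class contains the optimal commitment contract of regular dynamic screening problems. When purchases become frequent over a fixed horizon and tastes converge to a Brownian motion, the final stretch is a vanishing part of the relationship, and short-term mechanisms attain the commitment profit and product line. This remains true when the limiting tastes do not move at all.
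\end{abstract}

\section{Introduction}

\begin{quote}\small
\textit{``The ratchet effect is in place since the firm has the incentive to change the terms of trade and offer more demanding contracts when it learns that the worker is highly productive.''} \hfill \citet{GM}
\end{quote}
\begin{quote}\small
\textit{``[\dots] the detrimental power of the ratchet effect, however, is not knife-edge''}\\ \mbox{}\hfill \citet{BY}
\end{quote}

A firm that remembers what a customer bought can use the record against her. A customer who understands this is reluctant to show what she likes. \citet{DS} show that this ratchet effect reaches the design of the product line: in their two-period model, the firm withdraws products so that a purchase says less about the buyer. They solve the case of uniform tastes and conjecture that the force is more general.

Long relationships look like the setting in which it should be strongest, because a consumer who reveals herself then has the most to lose. With permanent tastes, a long horizon does bring screening almost to a halt \citep{HT,Schmidt,GM}. Much less is known when tastes change, although the commitment solution is well understood \citep{BB,Battaglini,PST}. The obstacle is that the firm may deviate to any mechanism, each mechanism creates its own beliefs, and continuation payoffs depend on those beliefs in ways that are already hard to compute with two periods.

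This article determines what a firm with short-term mechanisms can achieve in a long finite relationship. The firm and the consumer meet $T$ times. In each period the firm offers a mechanism, which may be noisy as in \citet{DS22}, and the consumer may turn it down. Her type follows a finite Markov chain with positive transition probabilities. The main assumption is that purchase history matters for pricing in the last period, by an amount that can be arbitrarily small.

\paragraph{Preview of results:} Theorem~\ref{thm:main} provides a number $K$, independent of $T$, such that the firm can follow any \emph{no-loss} contract in the first $T-K$ periods. A no-loss contract is a history-dependent sequence of offers in which no product is priced below cost. It can offer a complete product line, learn the consumer's type, and never exploit it. The discount factor must exceed a threshold, but the threshold does not depend on how persistent tastes are.

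Optimal commitment contracts in regular quality-screening problems are no-loss contracts (Proposition~\ref{prop:regular}). At a fixed discount factor below one, the gap between the commitment profit and the best equilibrium profit therefore vanishes exponentially in $T$ (Corollary~\ref{cor:profit}). This covers the two-type model of \citet{Battaglini}, however rarely the type changes, provided that the low type is served at the stationary belief. Without discounting, the gap is bounded whether or not the problem is regular (Corollary~\ref{cor:folk}).

The theorem does not work by waiting for the consumer's type to be forgotten. In the leading cases, $K$ is logarithmic in the smallest transition probability and in the size of the last-period effect. Theorem~\ref{thm:frequent} uses this in a uniform--quadratic specification like that of \citet{DS}. Calendar time is fixed, purchases become frequent, and tastes converge to a Brownian motion. The span of the firm's commitment shrinks to zero, yet its best equilibrium profit converges to the commitment profit. The limiting volatility can be zero. Tastes are then constant in the limit, and the firm sells the entire product line of \citet{MR} throughout the relationship.

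The proof never computes the firm's best deviation. It shows instead that any gap between the firm's best and worst equilibrium payoffs grows geometrically as one moves back from the last period, at all beliefs at once.

\paragraph{Modeling choices:} Three features matter. First, the firm has a basic product whose value is known and exceeds its cost, possibly by very little. Second, the firm can waste money publicly, as with dissipative advertising. It does not do so while it follows the contract. Third, the solution concept is perfect Bayesian equilibrium. As in \citet{DS}, the firm may attribute an unexpected refusal to the highest type. The results concern what some equilibrium achieves, and I do not claim that they survive refinements such as D1. I work with finitely many types so that the game is defined without measurability qualifications. A continuum appears as a limit in Theorem~\ref{thm:frequent}.

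\paragraph{Related Literature:} The ratchet effect goes back to \citet{FGT} and \citet{LT}. \citet{BS} and \citet{DS22} provide revelation principles, which simplify the firm's offers but leave the continuation equilibria to be solved. Recent long-horizon results keep the agent's type fixed. \citet{AO} restore learning through public shocks, and \citet{EMW} through the presence of many agents. \citet{MS} find a lasting commitment gap in repeated delegation.

The closest work with changing types restricts the firm to posted prices. \citet{Kennan} studies a class of equilibria with two types and an infinite horizon. \citet{BY} show that, under a D1-style refinement, dynamic pricing over two periods cannot beat prices posted in advance. They also give a two-period example in which an unrestricted belief after a refusal delivers the commitment outcome outright. That belief is the starting point here, but its direct effect may be negligible, and the work lies in amplifying it. \citet{FHM} show that short-term contracts replicate long-term ones when there is no private information at recontracting dates. Here there is such information at every date.

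Using multiplicity near the end to sustain earlier play is the idea of \citet{BK}. Their stage equilibria can be chained together, whereas here the last period typically has a unique outcome and beliefs link all periods. \citet{vDSW} show that small frictions can create large multiplicity in bargaining, and \citet{AZ} show the same for money burning. The triangles of payoffs used below are familiar from repeated games with transfers \citep{GK}. The recursion follows \citet{APS}. The rebate in Lemma~\ref{lem:rebate} is a known device \citep{MP}, and the commitment solution in Theorem~\ref{thm:frequent} is of the kind derived by \citet{BB} and \citet{BSt}.

\paragraph{Organization:} Section~\ref{sec:model} sets up the game. Section~\ref{sec:bench} studies the last period and the commitment problem. Section~\ref{sec:main} contains the main results. Section~\ref{sec:policy} turns to privacy, and Section~\ref{sec:end} lists what remains open. Proofs are in the appendices.

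\section{Model}\label{sec:model}

A firm and a consumer interact in periods $t=1,\dots,T$, with a common discount factor $\delta\in(0,1]$.

\paragraph{Consumer information:} The consumer privately observes her type $\theta_t\in\Theta$, where $\Theta$ has $N\ge2$ elements. The first type has a given prior. Later types follow a transition matrix with
\[
P(\theta'|\theta)\ge\rho>0\quad\text{for all }\theta,\theta'.
\]
Let $\pi$ be its stationary distribution. If $H$ is a belief about today's type, $HP$ is the implied belief about tomorrow's. For $U\in\R^\Theta$, write $PU(\theta)=\sum_{\theta'}P(\theta'|\theta)U(\theta')$ and $H\cdot U=\sum_\theta H(\theta)U(\theta)$. Adding a number to $U$ means adding it to every coordinate.

\paragraph{Products and payoffs:} Products form a compact metric space $A$. Selling $a$ at price $x$ gives the consumer $u(a,\theta)-x$ and the firm $x-c(a)$. Both $u$ and $c$ are continuous, with $|u|\le B$ and $0\le c\le B$. There is a \emph{null product}, with $u=c=0$. There is also a \emph{basic product} $a_0$, which every type values at $v$ and which has surplus
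\[
g=v-c(a_0)>0.
\]

\paragraph{The quality model:} In the leading example, types are real numbers $\theta^1<\dots<\theta^N$. Besides the null product, the firm can produce any quality $q\in[0,Q]$, which is worth $v+\theta q$. The cost is increasing, strictly convex and continuously differentiable, with $c(0)=0$. The basic product is $q=0$, so $g=v$. Theorem~\ref{thm:main} does not need this structure.

\subsection{Mechanisms, timing, and solution concept}

A \emph{mechanism} has finitely many messages and a finite set $Y$ of outputs. Each message induces a lottery over outputs, and each output $y$ specifies a product $a(y)$ and a payment $x(y)\in\R$. The firm observes the output but not the message. A mechanism with no messages is the \emph{empty offer}.

To ensure existence, I bound the risk in payments. Outputs are partitioned into \emph{blocks}, each message leads into a single block, and payments within a block differ by at most $X$. Here $X\ge B$ is an arbitrary constant, and no estimate in the results depends on it. Every finite menu is admissible, and so is every finite noisy mechanism once $X$ is large enough.

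Each period begins with a public random draw. The firm then announces a mechanism and publicly wastes an amount $b\ge0$. The consumer observes $\theta_t$ and either sends a message or refuses. Refusal is a public output $\rej$ with the null product and no payment. It does not end the game.

Let $E_n(G)$ be the set of equilibrium payoffs $(V,U)\in\R\times\R^\Theta$ when $n$ periods remain and the firm's belief about the current type is $G$. Here $V$ is the firm's expected payoff and $U(\theta)$ is that of type $\theta$. These sets are defined recursively from $E_0=\{(0,0)\}$.

A \emph{response} to a mechanism consists of a mixed choice for each type and, for each $y\in Y\cup\{\rej\}$, a posterior $H_y$ and a continuation $(V_y,U_y)\in E_{n-1}(H_yP)$. Two conditions must hold. The posterior $H_y$ follows from Bayes' rule whenever $y$ has positive probability. Every type chooses optimally when output $y$ is worth
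\[
\psi_y(\theta)=u(a(y),\theta)-x(y)+\delta PU_y(\theta).
\]
The response gives type $\theta$ her maximized value $U(\theta)$, and gives the firm $V=\E[x(y)-c(a(y))+\delta V_y]$.

Let $F_n(G)$ collect these payoffs over all mechanisms and responses. Let $\lV_n(G)$ be the supremum over mechanisms of the lowest $V$ among the responses. Then
\begin{equation}\label{eq:rec}
E_n(G)=\operatorname{co}\big\{(V-b,U):(V,U)\in F_n(G),\ b\ge0,\ V-b\ge\lV_n(G)\big\}.
\end{equation}

\begin{proposition}[Existence]\label{prop:exist}
The correspondence $E_n$ has nonempty convex values and a compact graph. Each $(V,U)\in E_n(G)$ is the payoff of a perfect Bayesian equilibrium and satisfies
\[
V\ge0,\qquad 0\le U\le3nB,\qquad V+G\cdot U\le nB.
\]
The set $\{(G,V,U):(V,U)\in F_n(G),\ V\ge0\}$ is compact.
\end{proposition}

\section{Two benchmarks}\label{sec:bench}

\subsection{Pricing in the last period}

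In the last period the firm offers a static profit-maximizing mechanism.\footnote{By Lemma~\ref{lem:rebate}, it can secure a profit arbitrarily close to the static optimum under every response.} The following assumption says that this mechanism depends on what the firm has learned.

\begin{assumption}[Purchase history matters]\label{as}
There is a type $\tp$ with $u(a,\tp)\ge u(a,\theta)$ for all $a$ and $\theta$, and there is $(V^*,U^*)\in E_1(P(\cdot|\tp))$, such that for every belief $H$ and every $(V,U)\in E_1(HP)$:
\begin{enumerate}
\item[(a)] $U\ge U^*$;
\item[(b)] $U\ne U^*$ if $H(\tp)\le\pi(\tp)$.
\end{enumerate}
\end{assumption}

In words, the worst reputation to carry into the last period is that of the top type. Some type does strictly better if the firm gives the top type no more than its long-run frequency.

Since $E_1$ has a compact graph and $P^L(\cdot|\theta)\to\pi$, there are $\bar\mu,d\in(0,1)$ and an integer $L\ge1$ such that
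\begin{equation}\label{eq:const}
\max_\theta P^L(\tp|\theta)\le\bar\mu-d,\qquad
H(\tp)\le\bar\mu\ \Longrightarrow\ \max_\theta\,(U-U^*)(\theta)\ge dg,
\end{equation}
for $H$ and $U$ as in the assumption. Fix such constants.

In the quality model, let $r_i(G)=\sum_{j>i}G(\theta^j)/G(\theta^i)$ be the inverse hazard rate, and let $r_i^*=r_i(P(\cdot|\theta^N))$.

\begin{proposition}[Primitive conditions]\label{prop:prim}
In the quality model, suppose that $r_i(P(\cdot|\theta))\le r_i^*$ for all $i<N$ and all $\theta$. Then Assumption~\ref{as}(a) holds. Part (b) holds in each of the following cases.
\begin{enumerate}
\item[(i)] $N=2$, $P(\theta^2|\theta^2)>P(\theta^2|\theta^1)$, and the static optimum for $\pi$ gives the low type a quality in $(0,Q)$.
\item[(ii)] $r_{N-1}(P(\cdot|\theta))<r^*_{N-1}$ for all $\theta\ne\theta^N$, and the static optimum for $P(\cdot|\theta^N)$ gives $\theta^{N-1}$ a positive quality that no other type receives. In this case one can take $L=1$.
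\end{enumerate}
\end{proposition}

Some such assumption is needed. If types are independent over time in the quality model, backward induction shows that continuation payoffs never depend on history. The firm then repeats the static optimum in every equilibrium.

\subsection{Product-line design under commitment}

Under commitment, the firm chooses a mechanism for the whole relationship, and the consumer signs or declines after seeing $\theta_1$. Let $\Pi_T^C$ be the resulting optimal profit. It is an upper bound on every equilibrium profit.

A \emph{contract} is a more modest object. It assigns a mechanism to each history of outputs, and it makes only empty offers once the consumer has refused. The consumer can thus leave at any time. It is a \emph{no-loss contract} if $x(y)\ge c(a(y))$ for every output of every one of its mechanisms. A consumer strategy is \emph{$e$-optimal} for a contract if its ex ante payoff is within $e$ of the maximum.

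Call the quality model \emph{regular} if three conditions hold. The prior has full support. The distributions $P(\cdot|\theta)$ increase with $\theta$ in first-order stochastic dominance. Some optimal commitment mechanism always serves the consumer, with a deterministic quality that is nondecreasing in every report and never exceeds the efficient quality for the current report.

\begin{proposition}[Commitment without losses]\label{prop:regular}
In a regular quality model, some no-loss contract yields $\Pi_T^C$ under an optimal consumer strategy. The model is regular if $N=2$, the prior has full support, and $P(\theta^2|\theta^2)>P(\theta^2|\theta^1)$.
\end{proposition}

\section{Product-line design with limited commitment}\label{sec:main}

\subsection{Confining the ratchet effect}

\begin{theorem}[The ratchet effect is an endgame effect]\label{thm:main}
Suppose that Assumption~\ref{as} holds and $\delta\ge1-g/(4B)$. There is an integer
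\[
K\le C\,\frac Bg\Big(\frac Bg+L+\log\frac1{\rho d}\Big),
\]
where $C$ is an absolute constant, with the following property. For every $T>K$, every prior, and every no-loss contract for the first $T-K$ periods, there is an equilibrium in which, during those periods,
\begin{enumerate}
\item the firm follows the contract and wastes nothing;
\item the consumer's strategy is $3\delta^{T-K}KB$-optimal for the contract taken alone.
\end{enumerate}
\end{theorem}

The consumer optimizes exactly in this equilibrium. The error in the second part only reflects that she also cares about the last $K$ periods.

To see why the theorem holds, take $\delta=1$. Say that $(V,U)$ has \emph{room} $k\ge0$ at $(n,G)$ if
\[
(V+\alpha,\,U+\gamma)\in E_n(G)\quad\text{for all }\alpha,\gamma\ge0\text{ with }\alpha+\gamma\le k.
\]
There is then an amount $k$ that can go to the firm, go to the consumer, or be wasted, with no other change in payoffs.

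Suppose that room $k$ is available tomorrow at every belief, and let the firm deviate today to an arbitrary mechanism. Respond by giving the amount $k$ to the consumer if she refuses, and by wasting it if she accepts. I cannot say which types will accept or what the firm will learn. Whatever the answer, the same choices and the same beliefs can be reproduced in an outcome that is better for the firm. Those who accepted pay $k$ more. Those who refused buy the basic product. The amount $k$ goes to the firm tomorrow, and refusal is no longer rewarded.

The firm gains $2k$ from each consumer who accepted and $k+g$ from each who refused. Its best payoff today therefore exceeds its worst by at least $k+\min\{k,g\}$, again at every belief. Room doubles until it reaches $g$ and then grows linearly. Assumption~\ref{as} supplies a small amount of room to start the process.

Once room exceeds $B$, the waste that follows an acceptance outweighs any gain from trade. Total surplus in the punishment then stops growing with the horizon, so a deviating firm can be held to a bounded payoff. The last $K$ periods pay it more than that. It will follow any contract that does not lose money in the meantime.

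\begin{corollary}[The commitment profit]\label{cor:profit}
Under the conditions of Theorem~\ref{thm:main}, suppose that a no-loss contract for all $T$ periods yields profit $\Pi$ under an optimal consumer strategy. Then some equilibrium gives the firm at least
\[
\Pi-4\sqrt{\delta^{T-K}KB\,\Pi}.
\]
In a regular quality model one can take $\Pi=\Pi_T^C$. For fixed $\delta<1$, the value of commitment then vanishes exponentially in $T$.
\end{corollary}

With two types, this conclusion holds for any positive probability of switching, as long as case (i) of Proposition~\ref{prop:prim} applies. Rarer switches require a longer horizon but no additional patience.

Let $S_T^*$ be the expected first-best surplus over $T$ periods.

\begin{corollary}[No discounting]\label{cor:folk}
Suppose that Assumption~\ref{as} holds, $\delta=1$ and $T>K$. Every pair of nonnegative ex ante payoffs with sum at most $S_T^*$ is within $C_0=(4K+1+1/\rho)B$, in each coordinate, of the ex ante payoffs of an equilibrium. In particular, commitment is worth at most $C_0$ at every such horizon.
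\end{corollary}

\subsection{Frequent purchases}

Corollary~\ref{cor:folk} lets the horizon become long relative to the persistence of tastes. I now hold both fixed in calendar time and shorten the period.

There are $T$ periods in one unit of time, and $\delta=1$. Take the quality model with $c(q)=q^2/2$, a fixed $v>0$, and $Q=R=\log T$. Types lie on the grid $\sigma_T\mathbb Z\cap[-R,R]$, where
\[
\tfrac23\sigma_T^2T\to\nu^2\in[0,\infty),\qquad \sigma_T\ge T^{-\lambda}\text{ for some fixed }\lambda>0.
\]
The first type is a uniform draw $\omega\in[0,1]$, rounded down to the grid. After each period a step is drawn uniformly from $\{-\sigma_T,0,\sigma_T\}$. The type takes the step unless it would leave the grid. With probability $T^{-2}$, the type is instead redrawn uniformly from the grid.

Let $\xi_t$ be the sum of the first $t-1$ steps. In calendar time, tastes converge to $\omega+\nu W_s$, where $W$ is a standard Brownian motion.

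\begin{theorem}[Vanishing commitment, commitment profit]\label{thm:frequent}
As $T\to\infty$, the commitment profit per period and the largest equilibrium profit per period both converge to
\[
\Pi^*=v+\frac12\int_0^1\E\big[\big((2\omega-1+\nu W_s)^+\big)^2\big]\,ds.
\]
Along any sequence of equilibria whose profit per period converges to $\Pi^*$, the qualities sold converge to those sold under commitment:
\[
\frac1T\sum_{t=1}^T\E\big[\big(q_t-(2\omega-1+\xi_t)^+\big)^2\big]\to0,
\]
where $q_t=0$ for the null product.
\end{theorem}

The endgame lasts $O(\log^4T)$ periods. Before it, the consumer picks a membership plan, pays a fee, and buys any quality she likes at cost plus a markup fixed by her plan.

When $\nu=0$, the limit has a permanent uniform type. The profit is $v+1/12$ per period and the quality is $(2\omega-1)^+$, the static solution of \citet{MR}. In the limit, purchases reveal the type of every consumer who buys more than the basic product, and she keeps her information rent all the same. Changes of taste that are negligible over the whole relationship are enough to undo the ratchet effect.

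\section{Policy implications}\label{sec:policy}

\paragraph{Privacy} In \citet{DS}, hiding purchases from the later seller restores the product line and raises profit. In a long relationship the comparison can go the other way.

Take the quality model under Assumption~\ref{as}, with $\delta=1$, prior $\pi$, and an inefficient static optimum. If the consumer is anonymous in each period, the firm repeats the static optimum. If purchases are recorded and $T$ is large, Corollary~\ref{cor:folk} provides an equilibrium that both parties prefer ex ante. It also provides one in which the consumer's total payoff stays bounded. Anonymity thus gives up gains from trade, and in exchange it guarantees the consumer her static rents.

\paragraph{Reading product lines} A rich product line and stable prices do not show that a firm has commitment power or that it lacks data. In Theorem~\ref{thm:frequent} both arise when the firm records everything and commits to almost nothing.

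\section{Concluding remarks}\label{sec:end}

The pruning of product lines in short relationships need not carry over to long ones. If purchase history matters at all at the end, in the sense of Assumption~\ref{as}, then commitment to the current period can substitute for commitment to almost the whole relationship.

Three questions remain. The results do not cover types that are exactly permanent, where the argument that creates the initial room is unavailable. They do not say whether room can be created under D1 once there are more than two periods. Finally, some optimal commitment contracts price below cost after collecting a fee. Equilibrium requires the firm's expected continuation profit to be nonnegative, which is weaker than the no-loss condition, and I have not characterized the contracts in between.

\appendix
\section{Omitted proofs}

Proposition~\ref{prop:exist} and the following lemma are proved in Appendix~\ref{app:game}.

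\begin{lemma}[Responses]\label{lem:resp}
Fix $n$ and a mechanism. For each $y\in Y\cup\{\rej\}$, let $H\mapsto\mathcal C_y(H)\subseteq E_{n-1}(HP)$ have nonempty convex values and a compact graph. For every belief $G$ and type $\theta_0$, there is a response with $(V_y,U_y)\in\mathcal C_y(H_y)$ for all $y$, in which $H_\rej$ is supported on $\theta_0$ and the types for whom refusal is optimal. The set of triples $(G,V,U)$ generated by all responses with continuations in the $\mathcal C_y$ is compact.
\end{lemma}

The \emph{$\eta$-rebate} of a contract, for $\eta\in(0,1)$, replaces each payment $x(y)$ by $(1-\eta)x(y)+\eta c(a(y))$. It is admissible because $X\ge B$, and it preserves the no-loss property.

\begin{lemma}[Rebates]\label{lem:rebate}
If an $e_1$-optimal strategy for a contract yields profit $\Pi$, then every $e_2$-optimal strategy for its $\eta$-rebate yields at least $(1-\eta)(\Pi-(e_1+e_2)/\eta)$.
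\end{lemma}
\begin{proof}
Let $(J,\Pi)$ and $(J',\Pi')$ be the consumer's and the firm's payoffs from the two strategies at the original prices. Then $J\ge J'-e_1$ and $J'+\eta\Pi'\ge J+\eta\Pi-e_2$. Hence $\Pi'\ge\Pi-(e_1+e_2)/\eta$, and the profit after the rebate is $(1-\eta)\Pi'$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:bench}}

\begin{proof}[Proof of Proposition~\ref{prop:prim}]
I use the standard description of the static optimum in terms of upgrades \citep{JM}. Fix a belief $G$ with full support and write $\bar G(p)=G(\theta\ge p)$. The firm sells the basic product to everyone at price $v$. It sells the marginal unit of quality $z\in[0,Q]$ at a price $p_G(z)\in\Theta\cup\{\infty\}$ that maximizes $(p-c'(z))\bar G(p)$, where $p=\infty$ earns zero. Since $c'$ is strictly increasing, this price is unique for almost every $z$ and nondecreasing in $z$. The consumer's payoff is
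\begin{equation}\label{eq:static}
U(\theta)=\int_0^Q(\theta-p_G(z))^+dz.
\end{equation}
The profit on unit $z$ at price $\theta^i$ exceeds that at price $\theta^{i+1}$ by
\begin{equation}\label{eq:virtual}
G(\theta^i)\big[\theta^i-(\theta^{i+1}-\theta^i)r_i(G)-c'(z)\big].
\end{equation}

Let $G^*=P(\cdot|\theta^N)$ and $G=HP$. The inequalities $r_i\le r_i^*$ are preserved by mixing, so $\bar G^*/\bar G$ is nondecreasing on $\Theta$. A profitable price that beats a lower one under $G$ therefore also beats it under $G^*$. Hence $p_G\le p_{G^*}$ almost everywhere, and \eqref{eq:static} gives part (a).

In case (i), $H(\theta^2)\le\pi(\theta^2)$ implies $r_1(G)\le r_1(\pi)<r_1^*$. The low type's quality is interior at $\pi$, so by \eqref{eq:virtual} it is strictly higher under $G$ than under $G^*$. Thus $U(\theta^2)>U^*(\theta^2)$.

In case (ii), let $z^*$ be the quality of $\theta^{N-1}$ under $G^*$. Units just below $z^*$ are priced at $\theta^{N-1}$ and units just above at $\theta^N$. So \eqref{eq:virtual} vanishes for $G^*$, $i=N-1$ and $z=z^*$. If $H(\theta^N)<1$, then $r_{N-1}(G)<r^*_{N-1}$, and an interval of units above $z^*$ is priced below $\theta^N$ under $G$. Thus $U(\theta^N)>U^*(\theta^N)$. Any $\bar\mu<1$ above $\max_\theta P(\theta^N|\theta)$ then satisfies \eqref{eq:const} with $L=1$ and $d$ small.
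\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
Identify types with their indices. Let $q(h,i)$ be the optimal quality after past reports $h$ and current report $i$. Set $U_h=0$ after period $T$, and define backward
\begin{gather*}
\psi_h(j,i)=v+\theta^jq(h,i)+\delta PU_{(h,i)}(j),\\
U_h(1)=0,\qquad U_h(i+1)-U_h(i)=\psi_h(i+1,i)-\psi_h(i,i),\\
x(h,i)=\psi_h(i,i)-U_h(i).
\end{gather*}
Let $D_{jl}=P(\theta>\theta^l|\theta^{j+1})-P(\theta>\theta^l|\theta^j)\ge0$. Summation by parts gives
\begin{multline}\label{eq:incr}
\psi_h(j+1,i)-\psi_h(j,i)=(\theta^{j+1}-\theta^j)q(h,i)\\
+\delta\sum_{l<N}D_{jl}\big[U_{(h,i)}(l+1)-U_{(h,i)}(l)\big].
\end{multline}
By backward induction, \eqref{eq:incr} is nonnegative and nondecreasing in $(h,i)$. The increments of $U_h$ are then nonnegative and nondecreasing in $h$, and so is $U_h$ itself. Thus $\psi_h$ has increasing differences and the local downward constraints bind, so truthful reporting is optimal. Since $U_h\ge0$, the consumer never gains by leaving.

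In any incentive compatible mechanism with the same qualities, the local downward constraints and \eqref{eq:incr} imply inductively that the increments of the consumer's value are at least those of $U_h$. The lowest type gets at least zero in the first period. The contract therefore leaves the smallest possible rents and earns $\Pi_T^C$.

It remains to compare prices with costs. The function $\theta^iq-c(q)$ is increasing up to the efficient quality for $\theta^i$. Hence $x(h,1)\ge\theta^1q(h,1)\ge c(q(h,1))$, and
\begin{align*}
x(h,i+1)-x(h,i)&=\psi_h(i+1,i+1)-\psi_h(i+1,i)\\
&\ge\theta^{i+1}\big[q(h,i+1)-q(h,i)\big]\ge c(q(h,i+1))-c(q(h,i)).
\end{align*}
So the contract is no-loss.

When $N=2$, the same recursion bounds the high type's rent in any mechanism from below. The bound is a positive linear combination of the expected qualities along the history of low reports. Maximize surplus minus this bound pointwise, as in \citet{Battaglini}. The result is the efficient quality once a high report has been made, and a quality at most the low type's efficient one before. This allocation is monotone, so the construction above attains the bound.
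\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Assume the conditions of the theorem. Since $g\le B$, we have $\delta\ge3/4$. A point with room $k$ also has any smaller room.

One modification of a response is used repeatedly. Add to the mechanism a new message, with its own block, that delivers the null product for free and is followed by the posterior and continuation of $\rej$. Let the types who refused send it instead. This is again a response, with the same payoffs, and nobody refuses. I call this \emph{absorbing refusals}.

\begin{lemma}[Slack gives room]\label{lem:slack}
If $(V,U)\in F_n(G)$ and $V\ge\lV_n(G)+k$ with $k\ge0$, then $(V-k,U)$ has room $k$ at $(n,G)$.
\end{lemma}
\begin{proof}
Absorb refusals and lower every payment by $\gamma$. The consumer's choices remain optimal, so $(V-\gamma,U+\gamma)\in F_n(G)$. Now take $b=k-\alpha-\gamma$ in \eqref{eq:rec}.
\end{proof}

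\begin{lemma}[Initial room]\label{lem:seed}
If $G(\tp)\le\bar\mu$, some point has room $k_0=\delta\rho^2dg$ at $(2,G)$.
\end{lemma}
\begin{proof}
For $(V,U)\in E_1(HP)$, put $\Gamma=\max_\theta(U-U^*)(\theta)$. Since $U\ge U^*$,
\begin{equation}\label{eq:sandwich}
\rho\Gamma\le PU(\theta)-PU^*(\theta)\le\Gamma\quad\text{for all }\theta.
\end{equation}
Fix a mechanism. I find a response to it, with some firm payoff $V$, and a point of $F_2(G)$ with firm payoff at least $V+k_0$. Let $\bar w$ be the largest expected flow payoff that $\tp$ can get by sending a message, with $\bar w=-\infty$ for the empty offer. No type can get more.

\emph{Case 1: $\bar w\le\delta\rho dg$.} Let every type refuse, so that $H_\rej=G$, and choose any continuation in $E_1(GP)$. After any other output, let the firm be sure of $\tp$ and continue with $(V^*,U^*)$. By \eqref{eq:const} and \eqref{eq:sandwich}, $PU_\rej\ge PU^*+\rho dg$, so refusal is optimal. Selling the basic product to everyone at price $v$, with the continuation of $\rej$ after both purchase and refusal, gives the firm $g\ge k_0$ more.

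\emph{Case 2: $\bar w>\delta\rho dg$.} Take the response in Lemma~\ref{lem:resp} with $\mathcal C_y(H)=E_1(HP)$ and some $\theta_0\ne\tp$. Let $\Gamma$ refer to $U_\rej$. If $H_\rej(\tp)=0$, then $\Gamma\ge dg$ by \eqref{eq:const}. Otherwise refusal is optimal for $\tp$. She could obtain at least $\bar w+\delta PU^*(\tp)$ by participating, so $\Gamma\ge\rho dg$ by \eqref{eq:sandwich}. In both cases every type's payoff is at least
\[
\delta PU_\rej\ge\delta PU^*+k_0.
\]
Absorb refusals and raise every payment by $k_0$. After a refusal, which now has probability zero, let the firm be sure of $\tp$ and continue with $(V^*,U^*)$. This is a response, and the firm gains $k_0$.

The mechanism was arbitrary, so the largest firm payoff in $F_2(G)$ is at least $\lV_2(G)+k_0$. That payoff is attained by Proposition~\ref{prop:exist}. Apply Lemma~\ref{lem:slack}.
\end{proof}

\begin{lemma}[Amplification]\label{lem:amp}
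Let $k:\Delta(\Theta)\to\R_+$ be continuous and convex, with minimum $\kappa$. Suppose that for every $G$ some $(V,U)$ has room $k(G)$ at $(n,G)$ and satisfies $V+G\cdot U\le S$. Then for every $G$ some $(V,U)$ has room
\[
k'(G)=\delta k(GP)+\min\{\delta\kappa,g\}
\]
at $(n+1,G)$ and satisfies $V+G\cdot U\le\delta S+(B-\delta\kappa)^+$.
\end{lemma}
\begin{proof}
Let $\mathcal D(H)$ be the set of $(V,U)$ that have room $k(HP)$ at $(n,HP)$ and satisfy $V+(HP)\cdot U\le S$. It is nonempty by hypothesis. It is convex and has a compact graph by Proposition~\ref{prop:exist} and the continuity of $k$.

Fix $G$ and a mechanism. By Lemma~\ref{lem:resp}, there are a response and points $(V_y,U_y)\in\mathcal D(H_y)$ such that the continuation is $(V_y,U_y)$ after each $y\in Y$ and $(V_\rej,U_\rej+\kappa)$ after a refusal. Let $(V,U)$ be its payoff and $p$ the probability of refusal. Payments cancel in total surplus, so Bayes' rule gives
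\begin{equation}\label{eq:surplus}
V+G\cdot U\le(1-p)B+p\delta\kappa+\delta S.
\end{equation}

Build a second mechanism by raising every payment by $\delta\kappa$ and adding a message that delivers the basic product at price $v$. Keep all posteriors, and give the new output the posterior $H_\rej$. Use the following continuations, all of which lie in $E_n$ by the definition of room:
\begin{itemize}
\item $(V_y+k(H_yP),\,U_y)$ after $y\in Y$;
\item $(V_\rej+k(H_\rej P),\,U_\rej)$ after the new output;
\item $(V_\rej,U_\rej)$ after a refusal.
\end{itemize}
For every type, each old message and refusal are now worth exactly $\delta\kappa$ less. The new message is worth the same as refusal. It is therefore optimal to choose as before, with the new message in place of refusal. This response has payoffs $U'=U-\delta\kappa$ and
\[
V'=V+(1-p)\delta\kappa+pg+\delta\,\E[k(H_yP)]\ge V+k'(G),
\]
where the expectation is over the outputs of the first response, including $\rej$. The inequality uses $\E[H_y]=G$ and Jensen's inequality. By \eqref{eq:surplus},
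\[
V+G\cdot U'\le\delta S+(B-\delta\kappa)^+.
\]

Let $\hat V$ be the supremum of $V$ over all mechanisms, with one such response chosen for each. Then $\hat V\ge\lV_{n+1}(G)$. The empty offer has $V\ge0$, so there is a sequence of mechanisms with $0\le V\to\hat V$. By Proposition~\ref{prop:exist}, the associated $(V',U')$ have a limit point $(V'',U'')\in F_{n+1}(G)$. It satisfies $V''\ge\hat V+k'(G)$ and $\hat V+G\cdot U''\le\delta S+(B-\delta\kappa)^+$. By Lemma~\ref{lem:slack}, $(\hat V,U'')$ has room $V''-\hat V\ge k'(G)$.
\end{proof}

Define
\[
n_0=L+2+\Big\lceil\log_{3/2}\frac{(4/3)^{L+1}}{\rho^2d^2}\Big\rceil+\Big\lceil\frac{4B}g\Big\rceil,\qquad K=n_0+\Big\lceil\frac{n_0B}g\Big\rceil.
\]
This $K$ satisfies the bound in the theorem. For $n\ge n_0$, put $S_n=\delta^{n-n_0}n_0B$.

\begin{lemma}[A bounded punishment]\label{lem:punish}
For all $n\ge n_0$ and all $G$, $\lV_n(G)\le S_n$.
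\end{lemma}
\begin{proof}
Until horizon $n_0$ is reached, apply Lemma~\ref{lem:amp} with $S=nB$, which is no restriction. By Lemma~\ref{lem:seed}, the convex function $k_0(\bar\mu-G(\tp))^+$ is available as room at $n=2$. After $L$ applications, the room at every $G$ is at least
\[
\delta^Lk_0\big(\bar\mu-(GP^L)(\tp)\big)^+\ge\delta^Lk_0d\ge(3/4)^{L+1}\rho^2d^2g.
\]
From here on use constant functions $k\le2B$. For these,
\[
\delta k+\min\{\delta k,g\}\ge k+\tfrac12\min\{k,g\}.
\]
Indeed, if $\delta k\le g$, the left side is at least $3k/2$. Otherwise it equals $k+g-(1-\delta)k\ge k+g/2$. Room thus grows by a factor of at least $3/2$ per period until it reaches $g$, and then by at least $g/2$ per period until it reaches $2B$. So room $2B$ is available at every $(n_0,G)$, with total surplus at most $S_{n_0}$.

Now take $k=2B$, so that $\delta\kappa\ge B$. Each further application of Lemma~\ref{lem:amp} preserves room $2B$ and multiplies the surplus bound by $\delta$. For every $n\ge n_0$ and $G$, some $(V,U)\in E_n(G)$ therefore has $V+G\cdot U\le S_n$. Since $U\ge0$, we get $\lV_n(G)\le V\le S_n$.
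\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The largest firm payoff in $F_n(G)$ is an equilibrium payoff, and the firm can sell the basic product to everyone at price $v$. By induction, the largest payoff in $E_K(G)$ is at least
\[
g\sum_{j<K}\delta^j\ge g(K-n_0)\delta^{K-n_0}\ge S_K.
\]
So $\mathcal A(G)=\{(V,U)\in E_K(G):V\ge S_K\}$ is nonempty and convex, and it has a compact graph.

For each history $h$ of outputs, including refusals, I define a correspondence $\mathcal A_h$ by backward induction. If $h$ has length $T-K$, let $\mathcal A_h=\mathcal A$. Otherwise, let $n>K$ be the number of remaining periods. Consider the responses to the contract's mechanism at $h$ whose continuation after each $y$ lies in $\mathcal A_{(h,y)}(H_yP)$. Let $\mathcal A_h(G)$ be the convex hull of their payoffs.

Suppose that the correspondences $\mathcal A_{(h,y)}$ are nonempty, convex-valued and contained in $E_{n-1}$, have compact graphs, and give the firm at least $S_{n-1}$. By Lemma~\ref{lem:resp}, $\mathcal A_h$ is nonempty and has a compact graph. The contract is no-loss, so each of these responses gives
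\[
V\ge\delta S_{n-1}=S_n\ge\lV_n(G).
\]
By \eqref{eq:rec} with $b=0$, $\mathcal A_h(G)\subseteq E_n(G)$. This completes the induction.

At the initial history we obtain an equilibrium in which the firm follows the contract and wastes nothing for $T-K$ periods. Whatever the consumer does in those periods, her discounted continuation value afterward lies in $[0,3\delta^{T-K}KB]$. Her strategy is optimal in the whole game, so it is $3\delta^{T-K}KB$-optimal for the contract alone.
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:profit} and~\ref{cor:folk}}

\begin{proof}[Proof of Corollary~\ref{cor:profit}]
Let $e=\delta^{T-K}KB$. The claim is trivial if $\Pi\le16e$, so suppose otherwise. Under the optimal strategy, both parties have nonnegative expected payoffs from the last $K$ periods of the contract, and their discounted sum is at most $e$. Delete those periods. The strategy is $e$-optimal for the shortened contract and yields at least $\Pi-e$.

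Apply Theorem~\ref{thm:main} to the $\eta$-rebate of the shortened contract. The endgame adds a nonnegative profit, so by Lemma~\ref{lem:rebate} the firm earns at least
\[
(1-\eta)(\Pi-e-4e/\eta)\ge\Pi-\eta\Pi-4e/\eta.
\]
Take $\eta=2\sqrt{e/\Pi}$. The remaining claims follow from Proposition~\ref{prop:regular} and $\Pi_T^C\le B/(1-\delta)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:folk}]
Let $s(\theta)$ be the expected first-best surplus over the first $T-K$ periods given $\theta_1=\theta$. Applying $P$ multiplies the difference between the largest and smallest values of a function by at most $1-\rho$. Hence $\min s\ge S_T^*-KB-B/\rho$.

Fix a target profit $V^\circ\in[0,S_T^*]$. Consider the contract that charges an initial fee $f=(V^\circ-C_0)^+$ and then offers, in each period, an efficient product for every type at cost. Take the equilibrium of Theorem~\ref{thm:main}.

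If $f>0$, then $\min s-f>3KB$, while an initial refusal yields at most $3KB$. So every type pays the fee. In all cases the firm gets at least $V^\circ-C_0$. The consumer gets at least $\E[s(\theta_1)]-f\ge S_T^*-V^\circ-KB$. The two payoffs sum to at most $S_T^*$, so each is within $C_0$ of its target in $(V^\circ,S_T^*-V^\circ)$.

The contract that makes only empty offers gives payoffs that sum to at most $KB$. Convexity of $E_T$ covers the rest of the triangle.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:frequent}}

Take $T$ large and write $\sigma=\sigma_T$.

\paragraph{Step 1: The endgame is short.} Here $g=v$, $B=v+R^2$ and $\rho=T^{-2}/N$. Put $\chi=(1-T^{-2})/3$. Then
\[
r^*_{N-1}=\frac{2\chi+\rho}{\chi+\rho}\in[3/2,2].
\]
Every other row of $P$ has $r_{N-1}\le1$. For $i\le N-2$, the top row has the smallest mass at $\theta^i$ and the largest mass above it, and $r_i^*\ge2$. Proposition~\ref{prop:prim} gives Assumption~\ref{as}(a).

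Let $H(\tp)\le3/4$ and $G=HP$. Then
\[
r^*_{N-1}G(\theta^{N-1})-G(\theta^N)\ge\tfrac14(r^*_{N-1}-1)\rho\ge\rho/8,
\]
so $r^*_{N-1}-r_{N-1}(G)\ge\rho/8$. Consider the units $z$ between $\theta^{N-1}-\sigma r^*_{N-1}$ and $\theta^{N-1}-\sigma r_{N-1}(G)$, all of which lie in $[0,Q]$. By \eqref{eq:virtual}, they are priced at $\theta^N$ under the top row and at most at $\theta^{N-1}$ under $G$. By \eqref{eq:static},
\[
U(\tp)-U^*(\tp)\ge\sigma^2\rho/8.
\]
Since $P(\tp|\theta)\le2/3$, Assumption~\ref{as}(b) holds, and \eqref{eq:const} holds with $L=1$, $\bar\mu=3/4$ and $d=\min\{1/12,\sigma^2\rho/(8v)\}$. Therefore $K=O(\log^4T)$.

\paragraph{Step 2: An ideal process.} Let the consumer also observe $\omega$, the steps, and the redraws as they occur. Given $\theta_t$, these say nothing about future types. They change neither her optimal payoff nor the outcomes that she can induce. Define her \emph{ideal} payoff by replacing $\theta_t$ with $\omega+\xi_t$.

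Unless a redraw occurs or a step is blocked, $\theta_t=\theta_1+\xi_t$ for all $t$. By the maximal form of Hoeffding's inequality, the exceptional event has probability at most
\[
T^{-1}+2\exp\big(-(R-1)^2/(2\sigma^2T)\big)=O(T^{-1}).
\]
Since $\sigma=O(T^{-1/2})$ and $\E[\xi_t^2]=O(1)$, it follows that $\E|\theta_t-\omega-\xi_t|=O(T^{-1/2})$ uniformly in $t$. For any strategies, the true and ideal ex ante payoffs of the consumer thus differ by at most $\Delta=O(\sqrt T\log T)$. Define
\[
w(z)=\frac1{2T}\sum_{t=1}^T\E\big[((z+\xi_t)^+)^2\big].
\]
This function is convex and differentiable. The central limit theorem and the uniformly bounded fourth moments of $\xi_t$ give $v+\E[w(2\omega-1)]\to\Pi^*$.

\paragraph{Step 3: Upper bound.} Fix a commitment mechanism or an equilibrium strategy of the firm, together with the consumer's optimal strategy. For real $\omega$, let $J(\omega)$ be the supremum of her ideal payoff over all strategies. It is a supremum of affine functions with slopes in $[0,TR]$, and $J\ge0$. Let $e(\omega)\ge0$ be the amount by which her actual strategy falls short of $J(\omega)$. Then $\E[e(\omega)]\le2\Delta$.

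Write $\bar q(\omega)=\E[\sum_tq_t\,|\,\omega]$. For $\zeta>0$, type $\omega+\zeta$ can copy type $\omega$, so
\[
\zeta\bar q(\omega)\le J(\omega+\zeta)-J(\omega)+e(\omega).
\]
For $s\in[0,\zeta]$, integration by parts gives
\[
\int_0^1(1-\omega)J'(\omega+s)\,d\omega=-J(s)+\int_0^1J(\omega+s)\,d\omega\le\E[J(\omega)]+\zeta TR.
\]
Together these yield $\E[(1-\omega)\bar q(\omega)]\le\E[J(\omega)]+\zeta TR+2\Delta/\zeta$.

The firm's profit $V$ is at most the ideal surplus minus the consumer's ideal payoff, and the latter is at least $\E[J(\omega)]-2\Delta$. Take $\zeta=T^{-1/4}$ and put $\phi_t=2\omega-1+\xi_t$. Then
\begin{align}
V&\le Tv+\sum_t\E\big[\phi_tq_t-q_t^2/2\big]+o(T)\notag\\
&\le T\big(v+\E[w(2\omega-1)]\big)-\frac12\sum_t\E\big[(q_t-\phi_t^+)^2\big]+o(T),\label{eq:upper}
\end{align}
where the error does not depend on the strategies.

\paragraph{Step 4: Lower bound.} In the first period, let the consumer choose a markup $h\in[0,1]$ and pay the fee $Tf(h)$, where
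\[
f(h)=\tfrac12\big[w(1-2h)+w(-1)\big]\ge0.
\]
In every period she can then buy any quality $q\ge0$ at the price $v+q^2/2+hq$. No product is priced below cost.

Given $h$, her best ideal payoff is $T[w(\omega-h)-f(h)]$, which she obtains with $q_t=(\omega-h+\xi_t)^+$. Its derivative in $h$ is $T[w'(1-2h)-w'(\omega-h)]$. This is nonnegative for $h\le1-\omega$ and nonpositive for $h\ge1-\omega$. So $h=1-\omega$ is optimal, and it gives her $T[w(2\omega-1)-w(-1)]/2\ge0$. The firm's profit per period is
\[
v+\E\big[f(1-\omega)+(1-\omega)w'(2\omega-1)\big]=v+\E[w(2\omega-1)],
\]
by integration by parts.

Now restrict $h$ and $q$ to multiples of $1/T$, with $q\le R$. This gives a no-loss contract made of finite menus. Rounding and truncating the strategy above changes both parties' payoffs by $o(T)$, because the fourth moments of $\xi_t$ are bounded. By Step 2, the resulting strategy is $o(T)$-optimal for true payoffs, and it yields profit $T\Pi^*-o(T)$.

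By Lemma~\ref{lem:rebate}, for each fixed $\eta$ an optimal strategy for the $\eta$-rebate yields at least $(1-\eta)T\Pi^*-o(T)$. By Corollary~\ref{cor:profit} and Step 1, some equilibrium falls short of this by $O(B\sqrt{KT})=o(T)$. Letting $\eta\to0$ shows that the largest equilibrium profit per period has lower limit at least $\Pi^*$.

Combined with \eqref{eq:upper}, this proves both profit limits. The convergence of qualities also follows from \eqref{eq:upper}.\qed

\section{Existence of equilibrium}\label{app:game}

Given the consumer's choices, let $\beta(y|\theta)$ be the probability that type $\theta$ ends at output $y\in Y\cup\{\rej\}$. Bayes' rule is the closed condition
\begin{equation}\label{eq:bayes}
G(\theta)\beta(y|\theta)=H_y(\theta)\sum_{\theta'}G(\theta')\beta(y|\theta')\quad\text{for all }y,\theta.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:resp}]
For $\varepsilon>0$, let $H_y^\varepsilon(\theta)$ be proportional to $G(\theta)\beta(y|\theta)+\varepsilon\mathbf 1\{\theta=\theta_0\}$. This belief is continuous in the consumer's choices. Map a profile of choices and continuations to the best replies to those continuations and to the sets $\mathcal C_y(H_y^\varepsilon)$. Kakutani's theorem gives a fixed point.

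A limit point as $\varepsilon\to0$ satisfies \eqref{eq:bayes} and is a response. If $\theta\ne\theta_0$ and $H_\rej(\theta)>0$, then $\theta$ refuses with positive probability along the sequence, so refusal is optimal for her in the limit. Compactness holds because all variables lie in compact sets and all conditions are closed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
The proof is by induction on $n$. Assume the claims about $E_{n-1}$.

\emph{Bounds.} Let $(V,U)\in F_n(G)$. Refusal gives $U\ge0$, and \eqref{eq:bayes} gives $V+G\cdot U\le nB$. Any type can copy another, so by induction the coordinates of $U$ differ by at most $2nB$. If $V\ge0$, it follows that $U\le3nB$. The empty offer shows that $\lV_n\ge0$.

\emph{A finite description.} Treat $\{\rej\}$ as a block. Every response satisfies \eqref{eq:bayes} and the following conditions:
\begin{enumerate}
\item[(i)] $\sum_y\beta(y|\theta)=1$ for all $\theta$;
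\item[(ii)] for every block $Y'$ and all $\theta,\theta'$, $\sum_{y\in Y'}\beta(y|\theta)[\psi_y(\theta')-U(\theta')]\le0$, with equality if $\theta'=\theta$;
\item[(iii)] $\psi_\rej\le U$;
\item[(iv)] $V=\sum_{\theta,y}G(\theta)\beta(y|\theta)[x(y)-c(a(y))+\delta V_y]$.
\end{enumerate}
Conversely, take any finite array of outputs, posteriors, continuations and weights $\beta\ge0$ that satisfies these conditions and the bound $X$. For each type $\theta$ and each block $Y'\ne\{\rej\}$ that she reaches, create a message whose lottery is $\beta(\cdot|\theta)$ conditioned on $Y'$. Let $\theta$ send it with the probability with which she reaches $Y'$, and refuse with probability $\beta(\rej|\theta)$. This defines a mechanism and a response with payoff $(V,U)$.

\emph{Compactness.} Multiplying a vector $\beta(y|\cdot)$ by a nonnegative number preserves \eqref{eq:bayes}. Within a block, the conic version of Carath\'eodory's theorem lets us rescale these vectors so that at most $N^2+N+1$ are nonzero. The rescaling preserves the block's contributions to (i) and (iv) and its sums in (ii).

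Next rescale whole blocks, which preserves (ii). The same theorem leaves at most $N+1$ blocks with nonzero weight, while preserving (i) and (iv). Delete the other blocks, except $\{\rej\}$.

Each remaining block other than $\{\rej\}$ is reached by some type. When $V\ge0$, the equality in (ii) and the bound on $U$ bound her average payment in that block. All payments in the block are within $X$ of this average. So the triples $(G,V,U)$ with $(V,U)\in F_n(G)$ and $V\ge0$ are generated by arrays of bounded size, with entries in a compact set, that satisfy closed conditions. They form a compact set.

\emph{The set $E_n$.} By Lemma~\ref{lem:resp}, for a fixed mechanism the lowest $V$ among responses is attained and is lower semicontinuous in $G$. Hence $\lV_n$ is lower semicontinuous, and the set inside the convex hull in \eqref{eq:rec} has a compact graph. It is nonempty, because the largest $V$ in $F_n(G)$ is attained and is at least $\lV_n(G)$. Taking convex hulls in a finite-dimensional space preserves compactness of the graph and all the bounds.

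\emph{Strategies.} Write a point of $E_n(G)$ as a finite convex combination as in \eqref{eq:rec}, and let the public draw select a term. The firm offers the associated mechanism and wastes the associated $b$, and the associated response is played. After any other offer, the belief about the current type remains $G$, and a response that minimizes $V$ is played. The firm then gets at most $\lV_n(G)$, so it does not gain by deviating. Every type of the consumer chooses optimally at every history, and beliefs follow Bayes' rule where possible. Continuations are equilibria by induction. Since the horizon is finite, these one-step conditions imply sequential rationality.
\end{proof}

\end{document}
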